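\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\sgn}{\operatorname{sgn}}
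\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\title[Rational connectivity of Enriques metric moduli]{The rational connectivity of the moduli space of Ricci-flat metrics on an Enriques surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coarse moduli space of smooth Ricci-flat metrics on the Enriques manifold was recently shown to be simply connected. We prove that its homotopy groups $\pi_2,\dots,\pi_{13}$ are finite and that $\pi_{14}$ is infinite. In particular, it is not contractible. Its rational cohomology is an invariant part of the cohomology of a product of two arithmetic quotients. We show that the cohomology of the hyperbolic factor is detected at the cusps, and we compute the matching part of the other factor from Weierstrass equations. The first surviving degree contains the product of two classes, of degrees five and nine, each of which changes sign under complex conjugation.
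\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

This paper concerns the higher homotopy of the coarse moduli space of smooth Ricci-flat metrics on the Enriques manifold. Wei \cite{Wei2026} proved that its components are simply connected, which leaves open whether they are contractible. We show that they are not, and we find the exact degree in which the space first differs rationally from a point.

Let $E$ be the closed four-manifold underlying an Enriques surface. Give the set of unit-volume Ricci-flat metrics on $E$ the $C^\infty$ topology, and write
$$\cM:=\{g\mid\operatorname{Ric}_g=0,\ \operatorname{Vol}_g(E)=1\}/\operatorname{Diff}(E)$$
for the topological quotient. Homology and cohomology have rational coefficients unless others are shown.

\begin{theorem}[Main theorem]
\label{thm:main}
The space $\cM$ is connected and simply connected, and it has the homotopy type of a finite complex. Moreover,
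$$H^n(\cM;\Q)=0\quad\text{for }1\le n\le13,\qquad H^{14}(\cM;\Q)\ne0.$$
Hence $\pi_n(\cM)$ is finite for $2\le n\le13$, and $\pi_{14}(\cM)$ is infinite.
\end{theorem}

Connectedness is a well-known consequence of the Torelli theorem. Simple connectivity is Wei's theorem, which we use and do not reprove. The new content is the statement about the degrees $2$ to $14$, whose range is optimal. We do not determine the finite groups $\pi_2,\dots,\pi_{13}$ or the exact rank of $\pi_{14}$.

The closest earlier work is \cite{Wei2026}, and we know of no previous result on the higher homotopy or homology of $\cM$. For flat tori, Tuschmann and Wiemeler \cite{TuschmannWiemeler2022} found nontrivial rational homotopy groups of the moduli space. For K3 surfaces, Degen \cite{Degen2020} identified the rational cohomology of the moduli space, with orbifold metrics included, with that of the orthogonal group of the K3 lattice. Ouyang \cite{Ouyang2026} described the Gromov--Hausdorff limits of Enriques metrics.

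Our starting point is an isomorphism
$$H^*(\cM)\cong\bigl(H^*(\cX)\otimes H^*(\cN)\bigr)^{G\times\langle c\rangle}.$$
Here $\cX$ is a hyperbolic nine-orbifold with $527$ cusps, and $\cN$ is the moduli space of Enriques surfaces with level two structure. The group $G$ is the orthogonal group of a ten-dimensional quadratic space over $\mathbb{F}_2$, and $c$ is complex conjugation. We first prove that $H^*(\cX)$ injects into the cohomology of the cusps. The relevant part of $H^*(\cN)$ is then the cohomology of the moduli space of elliptic Enriques surfaces, with coefficients in even exterior powers of an $E_8$ local system. Below total degree $14$, Weierstrass equations leave candidates only in degrees $5$, $9$ and $13$. Conjugation removes all of them except a class attached to the cusp form of weight eight and level two, and we exclude that class through its $G$-type. The candidates in degrees $5$ and $9$ have a nonzero conjugation-invariant product.

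We rely on Allcock's descriptions of the two lattices and their groups \cite{Allcock2000,Allcock2018}, on the moduli space of elliptic Enriques surfaces of Brandhorst and Gonz\'alez-Alonso \cite{BG2024}, and on a vanishing theorem of Ma \cite{Ma2022}. Three of our methods are borrowed from other settings. These are geodesic cycles, as in Millson--Raghunathan \cite{MR1981}; the use of marked points as linear conditions on the coefficients of an equation, as in Bergstr\"om \cite{Bergstrom2009}; and restriction to sub-Shimura varieties, as in Venkataramana \cite{Venkataramana2001}.

Section~\ref{sec:model} proves the displayed isomorphism, and Section~\ref{sec:hyperbolic} treats $\cX$. Sections~\ref{sec:elliptic} and~\ref{sec:strata} study $\cN$, first through Weierstrass equations and then through the strata of the discriminant. Section~\ref{sec:proof} assembles the results.

\section{The period quotient and its rational cohomology}
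\label{sec:model}

\subsection{The period quotient}
\label{subsec:periods}

Let $\Lambda$ be the second cohomology lattice of the K3 cover of $E$, and let $\tau$ be the action of the deck involution. With $L:=U\oplus E_8(-1)$, the eigenlattices of $\tau$ are
$$M\cong L(2),\qquad N\cong U\oplus L(2).$$
The gluing identifies both discriminant groups with $V:=L/2L$, which carries the quadratic form $q(\bar v)=v^2/2\bmod 2$. We call $v\in V$ \emph{singular} if $q(v)=0$ and \emph{anisotropic} otherwise. Put $G:=\Orth(V,q)$.

Let $\cD_M$ be the hyperbolic space of positive lines in $M_\R$. Let $\cD_N$ be the space of positive two-planes in $N_\R$, regarded as a type IV domain of complex dimension ten. Write $W\subset\Orth(L)$ for the stabilizer of the positive cone, and $\Orth^+(N)\subset\Orth(N)$ for the subgroup acting holomorphically. Both groups map onto $G$; denote the kernels by $W(2)$ and $\Theta$. Set
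$$\Gamma:=\{(w,g)\in W\times\Orth(N)\mid w\text{ and }g\text{ have the same image in }G\}.$$

Let $\cU_N\subset\cD_N$ be the complement of the mirrors of the roots of $N$. A root $\delta\in\Lambda\setminus N$ defines the wall of pairs in $\cD_M\times\cU_N$ orthogonal to $\delta$. Let $\Delta_{\mathrm{met}}$ be the locally finite union of these walls. By \cite[Sections~2.3, 2.4, 4.3 and~6.1]{Wei2026}, the period map identifies every component of $\cM$ with
\begin{equation}
\label{eq:period}
\Gamma\backslash\bigl((\cD_M\times\cU_N)\setminus\Delta_{\mathrm{met}}\bigr).
\end{equation}
There is only one component. Indeed, two metrics with the same period have K3 covers related by an isometry acting trivially on $\Lambda$. Isometries of a Ricci-flat K3 surface act faithfully on $\Lambda$, so this isometry commutes with the deck involution and descends to $E$; see \cite[Proposition~2.1 and Corollary~2.2]{FarbLooijenga2024}.

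The two factors that we study are
$$\cX:=W(2)\backslash\cD_M,\qquad\cN:=\Theta\backslash\cU_N.$$

\subsection{Frames}
\label{subsec:frames}

Let $I$ be the odd unimodular lattice of signature $(2,10)$. By \cite[Lemma~1 and Theorem~2]{Allcock2000}, a rescaling identifies $N^\vee$ with the even sublattice $I_0\subset I$. Under this identification $\Orth(N)=\Orth(I)$, and the roots of $N$ correspond to the vectors of square $-1$ in $I$. If $\chi\in I$ is characteristic, then
$$V=I_0/(2I+\Z\chi),\qquad q(\bar y)=y^2/2\bmod2.$$
Reflections in vectors of square $\pm1$ act trivially on $V$. The reflection in a vector $b$ of square $-2$ induces the transvection in $\bar b$. The reflection in a vector of square $1$ acts antiholomorphically on $\cD_N$. Its class $c$ modulo $\Theta$ does not depend on the vector, and $\Orth(N)/\Theta=G\times\langle c\rangle$.

A \emph{$k$-frame} is an ordered set $F$ of $k$ mutually orthogonal vectors of square $-1$ in $I$. Let $\cD_F\subset\cD_N$ be the intersection of their mirrors. Two nonproportional vectors of square $-1$ whose mirrors meet span a definite lattice, and so they are orthogonal. Thus the complement of $\cU_N$ is a normal crossing divisor whose closed strata are the $\cD_F$.

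For $F=(f_0,\dots,f_m)$, let $v_i\in V$ be the class of $f_{i-1}-f_i$, and let $V_F$ be the span of $v_1,\dots,v_m$. Let $G_F\subset G$ be generated by the transvections in the anisotropic vectors of $V_F^\perp$.

\begin{lemma}
\label{lem:frames}
Let $m\in\{2,4\}$. The group $\Orth^+(N)$ is transitive on $(m+1)$-frames. For such a frame $F$, the space $V_F$ is nondegenerate of dimension $m$. Every anisotropic vector of $V_F^\perp$ is the class of some $b\in F^\perp$ with $b^2=-2$.
\end{lemma}

\begin{proof}
The lattice $F^\perp$ is unimodular of signature $(2,9-m)$ and odd rank, so it is diagonal. This gives transitivity. The $v_i$ have the Gram matrix of $A_m$ modulo two, which is nondegenerate, and $V_F^\perp$ is the image of the even sublattice of $F^\perp$. An anisotropic class is represented by a sum of distinct basis vectors of $F^\perp$, of square $2$, $-2$ or $-6$. In the first and last cases, adding twice a suitable unused basis vector changes the square to $-2$.
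\end{proof}

\subsection{Removing the metric discriminant}

\begin{proposition}[The rational model]
\label{prop:model}
The space $\cM$ has the homotopy type of a finite complex, and there is an isomorphism of rings
$$H^*(\cM)\cong\bigl(H^*(\cX)\otimes H^*(\cN)\bigr)^{G\times\langle c\rangle},$$
where $c$ acts trivially on $\cX$.
\end{proposition}

\begin{proof}
Let $\delta\in\Lambda\setminus N$ be a root with a nonempty wall. Its projections to $M^\vee$ and $N^\vee$ are nonzero, since $M$ has no roots, and hence they have negative square. These squares are integers with sum $-2$, so both equal $-1$ and $\delta\perp\tau\delta$. The product of the reflections in $\delta$ and $\tau\delta$ therefore lies in $\Gamma$. It fixes the wall and is $-1$ on the three-dimensional normal space.

Thus every point of $\Delta_{\mathrm{met}}$ is fixed by an element that reverses orientation. The rational orientation sheaf of the orbifold $\Gamma\backslash(\cD_M\times\cU_N)$ consequently has zero stalks along the image of $\Delta_{\mathrm{met}}$. Deleting this image does not change the compactly supported cohomology of that sheaf. By Poincar\'e duality, it does not change the rational cohomology of the quotient. Since $\Gamma/(W(2)\times\Theta)=G\times\langle c\rangle$, the formula follows from \eqref{eq:period}.

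The group $W$ is a reflection group whose chamber is a simplex. So $\cX$ is a finite complex with some vertices removed, while $\cN$ is quasi-projective. The image of $\Delta_{\mathrm{met}}$ in $\cX\times\cN$ is a finite union of products of a subcomplex with an algebraic divisor. Hence $\cM$ is the quotient of a semialgebraic set by a finite group acting semialgebraically. Such a quotient is semialgebraic and has finite homotopy type.
\end{proof}

\section{The hyperbolic factor}
\label{sec:hyperbolic}

\subsection{Restriction to the cusps}

We recall some facts from \cite[Section~2]{Allcock2018}. The group $W(2)$ preserves the orientation of $\cD_M$. The orientation character of $W$ therefore gives a character $\sgn$ of $G$, equal to $-1$ on transvections. The group $W$ is transitive on the primitive isotropic vectors $u$ in the closure of the positive cone. The stabilizer of $u$ is $E_8\rtimes W(E_8)$, and it maps onto the stabilizer
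$$P=R\rtimes O,\qquad R:=E_8/2E_8,\qquad O:=W(E_8)/\{\pm1\},$$
of $\sigma:=\bar u$ in $G$.

The cusps of $\cX$ thus correspond to the $527$ nonzero singular vectors $\sigma\in V$, and they have cross-sections $T_\sigma=(\R^8/2E_8)/\{\pm1\}$. Put $\sE_\sigma:=(u^\perp/u)\otimes\Q$. Then $H^m(T_\sigma)$ is zero for odd $m$ and equals $\ext^m\sE_\sigma$ for even $m$. Up to sign, the roots of $u^\perp/u$ correspond bijectively to the anisotropic vectors of $\sigma^\perp/\sigma$. A transvection fixing $\sigma$ acts on $H^m(T_\sigma)$ as the reflection in the corresponding root. Set
$$C^m:=\bigoplus_\sigma H^m(T_\sigma),\qquad\text{so that}\quad C^m=\operatorname{Ind}_P^G\ext^m\sE_\sigma\quad(m\text{ even}).$$

We need a fact about the positive definite lattice $E_8$. For a character $\psi$ of $R$, let $Y_\psi\subset\TT:=\R^8/E_8$ be the open set of points whose nearest lattice points all give the same value of $\psi$.

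\begin{lemma}
\label{lem:delaunay}
The map $H_j(Y_\psi)\to H_j(\TT)$ is injective for every even $j$.
\end{lemma}

\begin{proof}
We may assume $\psi\ne1$. Let $K$ be the union of the Delaunay cells of $E_8$ with all vertices in $\ker\psi$. By the duality between Voronoi and Delaunay cells, $Y_\psi$ is homotopy equivalent over $\TT$ to $K/\ker\psi$. We use the standard lists of Delaunay cells of root lattices \cite[Chapter~21]{ConwaySloane}. For $E_8$ they are the eight-dimensional cross-polytopes around the deep holes and all lattice simplices with edges of length $\sqrt2$. The lattice $\ker\psi$ is either $E_7\oplus\Z\theta$, with $\theta$ a root, or $D_8$.

In the first case no triangle of $K$ has an edge parallel to $\theta$. So $K/\ker\psi$ is the wedge of a circle with $K_0/E_7$, where $K_0$ is the union of the Delaunay cells of $E_7$ that are simplices. All Delaunay cells of $E_7$ of dimension at most five are simplices, so $H_j(K_0/E_7)\to H_j(\R^7/E_7)$ is injective for $j\le4$. Up to translation only one seven-cell is missing from $K_0$, namely the Gosset polytope $3_{21}$. Hence $H_7(\R^7/E_7,K_0/E_7)$ is spanned by the fundamental class, which gives injectivity for $j=6$. There is no homology in degree eight.

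In the second case $K$ is a subcomplex of the Delaunay decomposition of $D_8$, which consists of cross-polytopes and half-cubes; compare \cite{Green2009}. It is the union of the cross-polytopes with vertices $x\pm e_i$, for $x\in\Z^8\setminus D_8$, and the three-dimensional half-cubes, which are tetrahedra. It contains the three-skeleton, which gives injectivity for $j\le2$. Two of the cross-polytopes share at most an edge. So the cellular cycles and boundaries of $K/D_8$ in degrees $j\ge4$ are those of a single cross-polytope, and $H_j(K/D_8)=0$ for $j\ge4$.
\end{proof}

\begin{proposition}[Detection at the cusps]
\label{prop:cusps}
The restriction $H^m(\cX)\to C^m$ is injective for all $m$. In particular, $H^m(\cX)=0$ unless $m\in\{0,2,4,6,8\}$.
\end{proposition}

\begin{proof}
The kernel is the image $H^m_!$ of compactly supported cohomology. Poincar\'e duality pairs $H^m_!$ perfectly with $H^{9-m}_!$, and $H^0_!=0$. Let $\overline\cX$ be obtained by adding one point at each cusp. The map $H^m_c(\cX)\to H^m(\cX)$ factors through $H^m(\overline\cX)$. It is therefore enough to prove that $H^m(\overline\cX)=0$ for even $m>0$.

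Let $u,u'$ be the standard basis of $U$, and let $\theta$ be the highest root of $E_8$. By \cite[Section~2, proof of Theorem~1.1]{Allcock2018}, the preimage of $P$ in $W$ is a reflection group whose chamber is a simplex $\Delta$. Its simple roots are the simple roots $\alpha_1,\dots,\alpha_8$ of $E_8$, together with
$$\alpha_0=u-\theta,\qquad\alpha_0'=2u'-\theta.$$
In $P=R\rtimes O$, the first eight reflections become the simple reflections of $O$. The last two become $s_0=\bar\theta\cdot s_\theta$ and $s_0'=s_\theta$. If we include the ideal vertices in $\Delta$, then $\overline\cX$ is obtained from $P\times\Delta$ by identifying $(p,z)$ with $(ps,z)$ whenever $z$ lies on the facet of $s$.

Let $\mathfrak a\subset\Delta$ be the eight-simplex on which the barycentric coordinates for $\alpha_0$ and $\alpha_0'$ agree. Identify it with the fundamental alcove of $E_8$, so that the facet where these two coordinates vanish is the affine wall. It cuts $\Delta$ into two cones over $\mathfrak a$. Glue $P\times\mathfrak a$ using the simple reflections on the linear walls. On the affine wall use $s_0$, or $s_0'$, or both. This gives three spaces
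$$\Sigma_+=T_\sigma,\qquad\Sigma_-=R\times\Sigma,\qquad Q,\qquad\text{where }\Sigma:=\TT/\{\pm1\}.$$
The space $\overline\cX$ is $Q$ with a cone attached over each component of $\Sigma_+\sqcup\Sigma_-$ along the quotient maps to $Q$. These components have no odd cohomology. For even $m>0$, it follows that $H^m(\overline\cX)$ injects into the kernel of $H^m(Q)\to H^m(\Sigma_-)$.

We show that this kernel is zero. The fibre of $Q\to\Sigma$ over $y$ is a quotient $R/R_y$. If $y$ is represented by $z\in\mathfrak a$ off the affine wall, then $R_y=0$. If $z$ lies on the affine wall, then $R_y$ is generated by the images of $\bar\theta$ under the group generated by the reflections in the walls through $z$. The lattice points nearest to $z$ form the orbit of $0$ under the corresponding affine reflections. In both cases, therefore, $R_y$ is generated by the differences of the lattice points nearest to $y$.

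Decompose under the characters $\psi$ of $R$. The $\psi$-part of $H^m(Q)\to H^m(\Sigma_-)$ is then the natural map
$$H^m_c(Y_\psi/\{\pm1\})\longrightarrow H^m(\Sigma).$$
By transfer and Poincar\'e duality, it is a direct summand of $H_{8-m}(Y_\psi)\to H_{8-m}(\TT)$. This map is injective by Lemma~\ref{lem:delaunay}.
\end{proof}

From now on we regard $H^m(\cX)$ as a $G$-submodule of $C^m$.

\subsection{Geodesic cycles}

\begin{lemma}
\label{lem:cycles}
Let $m\in\{2,4\}$, and let $F$ be an $(m+1)$-frame.
\begin{enumerate}
\item There is a class $\kappa_F\in H^m(\cX)$ whose restriction to $T_\sigma$ is zero unless $\sigma\perp V_F$. If $\sigma\perp V_F$, the restriction is a nonzero multiple of $\beta_1\wedge\dots\wedge\beta_m$, where $\beta_i\in\sE_\sigma$ is a root corresponding to $v_i$.
\item The $G_F$-invariant vectors of $C^m$ are the multiples of $\kappa_F$.
\item If $m=2$, then no nonzero class in $H^6(\cX;\C)$ transforms under $G_F$ by $\sgn$.
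\end{enumerate}
\end{lemma}

\begin{proof}
Consider all sublattices of $L$ of type $A_m$ having a basis of simple roots that reduces to $(v_1,\dots,v_m)$. The sublattice determines this basis up to a common sign. As $m$ is even, it is canonically oriented. The orthogonal complements form a locally finite family of cooriented geodesic subspaces of codimension $m$ in $\cD_M$. The family and its coorientations are preserved by the preimage of $G_F$ in $W$. Let $\kappa_F$ be the dual class, which is thus $G_F$-invariant.

A member of the family meets a small horosphere at $u$ exactly when its roots are orthogonal to $u$. This forces $\sigma\perp V_F$. Conversely, suppose $\sigma\perp V_F$. The inner products of the $\beta_i$ with one another lie in $\{0,\pm1\}$ and are known modulo two. After sign changes, the $\beta_i$ are therefore simple roots of an $A_m$, and they lift to $u^\perp$ with reductions $v_i$. All members through $u$ project to this same oriented $A_m$. They cut the horosphere in parallel subspaces with the same coorientation, which proves (1).

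Let $\xi\in C^m$ be $G_F$-invariant. The bilinear form on $V_F^\perp\cap\sigma^\perp$ has rank at least four, so this space is spanned by anisotropic vectors. Its image in $\sigma^\perp/\sigma$ has dimension $8-m$ if $\sigma\perp V_F$, and $9-m$ otherwise. Hence the component $\xi_\sigma$ is invariant under the reflections in at least that many independent roots. It lies in the $m$th exterior power of their orthogonal complement. So $\xi_\sigma$ lies in a fixed line if $\sigma\perp V_F$, and it vanishes otherwise. Finally, $G_F=\Orth(V_F^\perp)$ is transitive on the nonzero singular vectors of $V_F^\perp$. This proves (2).

Orient the $T_\sigma$ as the boundary of a truncation of $\cX$. Their Hodge stars define an isomorphism $*:C^6\to C^2\otimes\sgn$. If $\xi\in H^6(\cX;\C)$ transforms under $G_F$ by $\sgn$, then $*\xi=a\kappa_F$ for some $a\in\C$, by (2). Stokes' theorem gives
$$0=\sum_\sigma\int_{T_\sigma}\xi\wedge\kappa_F=a\sum_\sigma\bigl\|\kappa_F|_{T_\sigma}\bigr\|^2.$$
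Thus $a=0$ and $\xi=0$.
\end{proof}

\section{Elliptic Enriques surfaces}
\label{sec:elliptic}

For even $m$, put
$$\sH^{m,j}:=\bigl(C^m\otimes H^j(\cN)\bigr)^G=\bigl(\ext^m\sE_\sigma\otimes H^j(\cN)\bigr)^P.$$
This is a mixed Hodge structure, with $C^m$ of type $(0,0)$. We write $\sW_\bullet$ for weight filtrations, and we refer to \cite{PetersSteenbrink} for the Hodge theory used below. Propositions~\ref{prop:model} and~\ref{prop:cusps} give an injection
\begin{equation}
\label{eq:injection}
H^n(\cM)\hookrightarrow\bigoplus_{m=0,2,4,6,8}\sH^{m,n-m}.
\end{equation}

\subsection{Weierstrass models}

Consider the projective Weierstrass surfaces
$$J:\ y^2=x^3+A(t)x+B(t),\qquad A=\sum_{i=0}^4a_it^i,\quad B=\sum_{i=0}^6b_it^i,$$
fibred in cubic curves $J_t$ over $\PP^1$. The fibres $J_0$ and $J_\infty$ are defined by the polynomials
$$g_0(x):=x^3+a_0x+b_0,\qquad g_\infty(x):=x^3+a_4x+b_6.$$
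Let $\widehat\cA$ be the variety of tuples $(A,B,x_0,x_\infty)$ in which $x_0$ and $x_\infty$ are simple roots of $g_0$ and $g_\infty$.

The involution $t\mapsto1/t$ acts on this family. So does the torus $(\C^*)^2$ that rescales the homogeneous coordinates of $\PP^1$. Its two factors act on $J_0$ and $J_\infty$, respectively, by $(x,y)\mapsto(\lambda^2x,\lambda^3y)$. Every orbit meets the slice
$$\cA:=\{g_0'(x_0)=g_\infty'(x_\infty)=1\}\cong\C\times\C\times\C^8,$$
which has coordinates $x_0$, $x_\infty$ and $(a_1,a_2,a_3,b_1,\dots,b_5)$. The residual group is $\sF:=\mu_4^2\rtimes\Z/2\Z$.

Let $\cA^\circ\subset\cA$ be the open set where $J$ has at worst rational double points. Outside it, $(A,B)$ equals $(a\ell^4,b\ell^6)$ with $\ell$ linear, or $(-3e^2,2e^3)$ with $e$ quadratic. These are three-dimensional torus-invariant families, so
\begin{equation}
\label{eq:bad}
\dim(\cA\setminus\cA^\circ)\le1.
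\end{equation}

Let $Z_m\to\cA$ be the $m$-fold fibre power of the family of surfaces $J$, and let $Z_m^\circ$ be its restriction to $\cA^\circ$. The group $\{\pm1\}^m\rtimes S_m$ acts by changing the signs of the $y$-coordinates and permuting the points. Let $\epsilon$ be its determinant character. A superscript $\epsilon,\sF$ denotes the $\sF$-invariant part of the $\epsilon$-eigenspace.

\begin{lemma}
\label{lem:weierstrass}
For even $m$, there is an isomorphism of mixed Hodge structures
$$\sH^{m,j}\cong\bigl(H_c^{20+2m-j}(Z_m^\circ)^{\epsilon,\sF}\bigr)^\vee(-10-m).$$
\end{lemma}

\begin{proof}
By \cite[Theorem~8.5]{BG2024}, applied to a primitive isotropic class, the period map identifies $P\backslash\cN$ with the set of isomorphism classes of Enriques surfaces $S$ with an elliptic fibration. Such a fibration has two double fibres, and its Jacobian is a rational elliptic surface.

We use the classification of torsors in \cite[Chapter~4]{CDL} and \cite[Chapter~I]{FriedmanMorgan}. A torsor under a rational elliptic surface is determined by its local invariants, and these can be prescribed freely. An invariant of order two at $t$ is a point of order two in the smooth locus of $J_t$, that is, a simple root of the cubic defining $J_t$. A torsor with exactly two nonzero invariants, both of order two, is an Enriques surface. We obtain a bijection $\sF\backslash\cA^\circ\to P\backslash\cN$. It is holomorphic, because logarithmic transformations can be performed in families after a local simultaneous resolution. It is algebraic by Borel's theorem \cite{Borel1972}. As the target is normal, it is an isomorphism.

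Let $\pi:\cN\to P\backslash\cN$ be the projection, and put $\mathcal L_m:=(\pi_*\Q\otimes\ext^m\sE_\sigma)^P$. Then $\sH^{m,j}=H^j(P\backslash\cN;\mathcal L_m)$. Since $\cN$ is normal, $\mathcal L_m$ is the direct image of its restriction to any dense Zariski open set.

Let $\mathcal H$ be the sheaf on $\cA^\circ$ whose stalk is the part of $H^2(J)$ that is odd under $y\mapsto-y$. There is no odd part in the other degrees. If the singularities of $J$ have root system $\Psi\subset E_8$, this stalk is $\Psi^\perp\subset E_8\otimes\Q$. The variety $\widehat\cA$ is \'etale over the space of all pairs $(A,B)$, which is versal for these singularities. So the local monodromy group is $W(\Psi)$. Its invariants in $\ext^m(E_8\otimes\Q)$ are $\ext^m\Psi^\perp$. Hence $\ext^m\mathcal H$ is also the direct image of its restriction to any dense Zariski open set.

On a suitable such set all fibres are irreducible. There the Leray spectral sequence identifies both $\mathcal H$ and $(u^\perp/u)\otimes\Q$, where $u\in H^2(S)$ is the class of a half-fibre, with the first cohomology of $\PP^1$ with coefficients in the sheaf $t\mapsto H^1(J_t)$. The identification is canonical up to sign. Thus the $\sF$-invariant direct image of $\ext^m\mathcal H$ is $\mathcal L_m(-m)$.

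By the K\"unneth formula, the $\epsilon$-part of the derived direct image of $\Q$ under $Z_m^\circ\to\cA^\circ$ is $\ext^m\mathcal H$, placed in degree $2m$. The lemma follows from Poincar\'e duality on $\cN$, which has quotient singularities and complex dimension ten.
\end{proof}

\subsection{Marked points as linear conditions}

The $t$-coordinates of the $m$ points define a map $Z_m\to\cA\times\Sym^m\PP^1$. Over a divisor $D=\sum m_it_i$, the $\epsilon$-part of the cohomology of the fibre is
\begin{equation}
\label{eq:stalk}
\bigotimes_i\Sym^{m_i}H^1(J_{t_i}),\qquad\text{placed in degree }m.
\end{equation}
Let $Z_m'\subset Z_m$ be the open set where $D$ is not supported on $\{0,\infty\}$.

\begin{lemma}
\label{lem:free-points}
For $m\le6$, we have $H^*_c(Z_m')^{\epsilon,\sF}=0$.
\end{lemma}

\begin{proof}
Stratify by the number $n\ge1$ of distinct points $t_1,\dots,t_n$ of $D$ in $\C^*$. Let $\cV$ be the sheaf on $\C^2$ whose stalk at $(a,b)$ is the first cohomology of the projective cubic $y^2=x^3+ax+b$. For $n\le5$, we show that the sheaf \eqref{eq:stalk} has no compactly supported cohomology on $\cA$ for each fixed $D$.

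Suppose $n\le3$. For fixed $x_0$ and $x_\infty$, the values $A(t_i)$ and $B(t_i)$ define an affine surjection $\C^8\to(\C^2)^n$. By the K\"unneth formula, it suffices to know that $H^*_c(\C^2;\Sym^k\cV)=0$ for $1\le k\le6$. The stalk at the origin is zero, and $\C^2\setminus\{0\}$ is a $\C^*$-bundle over the stack $\overline{\mathcal M}_{1,1}$. By Eichler--Shimura theory, the cohomology of $\Sym^k\cV$ on this stack consists of the cusp forms of level one and weight $k+2$ and their conjugates. There are none.

Suppose $n\in\{4,5\}$. Then $m_i=1$ for some $i\le n$. Adding multiples of $t\prod_{l\ne i}(t-t_l)$ to $B$ fibres $\cA$ in lines along which only the factor $H^1(J_{t_i})$ varies. For fixed $a$, we have $H_c^*(\{a\}\times\C;\cV)=0$. Indeed, the surface $y^2=x^3+ax+b$ in the variables $x,y,b$ is an affine plane, and so it has no cohomology that is odd in $y$.

It remains to treat $n=m=6$. Here we replace $\cA$ by $\widehat\cA$. This tensors the $\mu_4^2$-invariant cohomology with $H^*_c((\C^*)^2)$, so it is enough to prove vanishing after the replacement. We may discard the points at infinity of the cubics, as they are fixed by the sign changes. We must show that the $\epsilon$-part of the compactly supported cohomology of the variety
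$$y_i^2=x_i^3+A(t_i)x_i+B(t_i)\qquad(1\le i\le6)$$
is zero, where the $t_i\in\C^*$ are distinct. Put
$$d:=\prod_it_i,\qquad r_i:=\Bigl(t_i\prod_{l\ne i}(t_i-t_l)\Bigr)^{-1}.$$
By the residue theorem, every polynomial $p=p_0+\dots+p_6t^6$ satisfies
\begin{equation}
\label{eq:residue}
\sum_ir_i\,p(t_i)=p_6-p_0/d.
\end{equation}
Eliminating $b_1,\dots,b_5$ therefore leaves the single equation
$$\sum_ir_iy_i^2=\sum_ir_i\bigl(x_i^3+A(t_i)x_i\bigr)+b_6-b_0/d.$$

This equation is affine in $a_1,a_2,a_3$, with coefficients $\sum_ir_it_i^kx_i$ for $k=1,2,3$. Where these coefficients are not all zero, our variety is a bundle of affine planes over a space on which $y\in\C^6$ is unconstrained. That locus contributes nothing to the $\epsilon$-part. By \eqref{eq:residue}, the three coefficients vanish exactly when $x_i=X(t_i)$ for a polynomial $X=X_0+X_1t+X_2t^2$. On this locus the equation becomes
$$\sum_ir_iy_i^2=h,\qquad h:=g_\infty(X_2)-g_0(X_0)/d.$$

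Now push forward with compact supports along the variables $y_i$. The substitution $y_i\mapsto\sqrt{r_i}\,y_i$ locally makes the quadric standard. The group $\Orth(6,\C)$ acts on the cohomology of the standard quadric through the determinant. So the part that is odd in every $y_i$ has cohomology sheaves $h^*\mathcal K\otimes\mathcal O$. Here $\mathcal K$ is a sheaf on $\C$, and $\mathcal O$ is the rank one local system spanned by $\sqrt{r_1\cdots r_6}\,dy_1\wedge\dots\wedge dy_6$. Up to a constant, this generator is
$$\frac1{\sqrt d}\cdot\frac{dy_1\wedge\dots\wedge dy_6}{\prod_{i<l}(t_i-t_l)},$$
and the second factor is $S_6$-invariant. Thus $\mathcal O$ is, $S_6$-equivariantly, the local system of $\sqrt d$.

The sheaves $h^*\mathcal K\otimes\mathcal O$ depend on the $t_i$ only through $d$, so they extend over the diagonals $t_i=t_l$. Adding the diagonals does not change the part of the cohomology on which $S_6$ acts by the sign. On the enlarged space, let $\nu\in\C^*$ act by
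$$(x_0,a_0,b_0,X_0,t_1)\longmapsto(\nu x_0,\nu^2a_0,\nu^3b_0,\nu X_0,\nu^3t_1),$$
fixing all other coordinates. This action is free and preserves $h$, and $\sqrt d$ has monodromy $-1$ along each orbit. All compactly supported cohomology therefore vanishes.
\end{proof}

\begin{proposition}[The multiplicity spaces]
\label{prop:multiplicities}
Let $m\in\{0,2,4,6\}$ and $m+j\le16$. Then $\sH^{m,j}=0$, with the following exceptions:
$$\sH^{0,0}=\Q,\qquad\sH^{2,3}=\Q(-3),\qquad\sH^{4,5}=\Q(-5),\qquad\sH^{6,8}=\Q(-8),$$
and $\sH^{6,7}$ has dimension three, with Hodge types $(7,0)$, $(0,7)$ and $(7,7)$.
\end{proposition}

\begin{proof}
By \eqref{eq:bad} and \eqref{eq:stalk}, the $\epsilon$-part of $H^i_c(Z_m\setminus Z_m^\circ)$ vanishes for $i>3m+2$. When $m+j\le16$, we may therefore replace $Z_m^\circ$ by $Z_m$ in Lemma~\ref{lem:weierstrass}. By Lemma~\ref{lem:free-points}, only the divisors $D=a\cdot0+b\cdot\infty$ contribute.

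The curve $J_0$ varies over the $x_0$-line. Put $\sY_a:=H_c^*(\C;\Sym^aH^1(J_0))^{\mu_4}$. Then
$$H^*_c(Z_m)^{\epsilon,\sF}\cong\Bigl(\bigoplus_{a+b=m}\sY_a\otimes\sY_b\Bigr)^{\Z/2\Z}(-8)[-16-m],$$
where $\Z/2\Z$ exchanges the two factors.

We have $\sY_0=\Q(-1)$ in degree two. For odd $a$ we have $\sY_a=0$, because $-1\in\mu_4$ acts by $-1$. The quotient $\C/\mu_4$ is the modular curve $X_0(2)$ with one cusp removed, namely the cusp where $x_0$ becomes a double root. For even $a>0$, Eichler--Shimura theory shows that $\sY_a$ is concentrated in degree one. It contains a copy of $\Q(0)$, coming from the missing cusp. The quotient by this copy consists of $S_{a+2}(\Gamma_0(2))$ and its conjugate, of types $(a+1,0)$ and $(0,a+1)$; see \cite{Zucker1979}. This space of cusp forms is zero for $a=2,4$ and one-dimensional for $a=6$.

For $m>0$, the pair of terms $(m,0)$ and $(0,m)$ contributes in degree $19+m$, which corresponds to $j=m+1$. The pair $(4,2)$ and $(2,4)$ contributes in degree $24$, which corresponds to $j=8$. The term $(2,2)$ is the tensor square of a line in odd degree. The exchange acts on it by $-1$, so it does not contribute. The Hodge types now follow from Lemma~\ref{lem:weierstrass}.
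\end{proof}

\section{The strata of the period discriminant}
\label{sec:strata}

\subsection{Weights and linking tori}

Let $F$ be a $k$-frame with $k\le7$. Write $\Theta_F\subset\Theta$ for its pointwise stabilizer, and put $S_F:=\Theta_F\backslash\cD_F$. This variety has dimension $n=10-k$, and its Baily--Borel boundary has dimension at most one. Restriction from the intersection cohomology of the compactification to $H^p(S_F)$ is therefore bijective for $p<n-1$ and injective for $p=n-1$. Let $\lambda$ be the class of the Hodge line bundle, which is ample on the compactification. Purity and hard Lefschetz for intersection cohomology give, for $p\le n-3$,
\begin{equation}
\label{eq:lefschetz}
H^p(S_F)\text{ is pure of weight }p,\qquad\lambda:H^p(S_F)\hookrightarrow H^{p+2}(S_F).
\end{equation}

Borcherds \cite[Theorem~3.2]{Borcherds1996} constructed a modular form of weight four on $\cD_N$, with a finite character, whose divisor is the reduced union of the root mirrors. Divide it by the linear forms $(\omega,f)$ for $f\in F$, and restrict to $\cD_F$. Since the mirrors meet orthogonally, this gives a modular form $\Phi_F$ of weight $4+k$. Its divisor is the reduced union of the $\cD_{F'}$, where $F'$ extends $F$ by one vector.

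The Leray spectral sequence of $\cN\subset\Theta\backslash\cD_N$ is a $G$-equivariant spectral sequence of mixed Hodge structures converging to $H^*(\cN)$. As the mirrors have normal crossings, its term $E_2^{p,k}$ is a direct summand of
\begin{equation}
\label{eq:leray}
\bigoplus_FH^p(S_F)(-k),
\end{equation}
where $F$ runs over the $\Theta$-orbits of $k$-frames.

For a $j$-frame $F$, let $\TT_F\subset\cU_N$ be the \emph{linking torus}, the product of $j$ small circles around the mirrors at a general point of $\cD_F$. The edge map $H^j(\cN)\to E_2^{0,j}$ is evaluation on these tori.

\begin{lemma}
\label{lem:tori}
For $j\le7$, a class in $H^j(\cN)$ vanishes on all linking tori of dimension $j$ if and only if it lies in $\sW_{2j-1}$. The involution $c$ multiplies the homology class of each such torus by $(-1)^j$.
\end{lemma}

\begin{proof}
By \eqref{eq:lefschetz}, the term $E_2^{j-k,k}$ is pure of weight $j+k$. This proves the first assertion. We can represent $c$ by the reflection in a vector of square $1$ in $F^\perp$. This reflection preserves the connected stratum $\cD_F$ and each mirror of $F$, and it reverses each of the $j$ circles.
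\end{proof}

\subsection{The top exterior power}

\begin{lemma}
\label{lem:top}
We have $\sH^{8,j}=0$ for $j\le5$.
\end{lemma}

\begin{proof}
A transvection fixing $\sigma$ acts on $\ext^8\sE_\sigma$ by $-1$. If $\sH^{8,j}\ne0$, then for some $p+k=j$ there is a nonzero vector $(\alpha_F)_F$ in \eqref{eq:leray} on which every such transvection acts by $-1$. Choose $F$ with $\alpha_F\ne0$.

Suppose that $F_1$ is a frame with $\dim S_{F_1}\ge p+3$, and that $0\ne\alpha\in H^p(S_{F_1})$. Then $\lambda\alpha\ne0$ by \eqref{eq:lefschetz}. The divisor of $\Phi_{F_1}$ represents a positive multiple of $\lambda$. So $\lambda\alpha$ is a combination of the Gysin images of the restrictions of $\alpha$ to the $S_{F_2}$, where $F_2$ extends $F_1$ by one vector. One of these restrictions must be nonzero.

Since $p+k\le5$, this argument applies three times in succession. We obtain a frame $F'=(F,f,f',f'')$ such that $\alpha_F$ restricts nontrivially to $S_{F'}$. The classes of $f-f'$, $f'-f''$ and $f-f''$ sum to zero in $V$, so one of them is orthogonal to $\sigma$. The reflection in the corresponding vector fixes $F$ and sends $\alpha_F$ to $-\alpha_F$. But it fixes $\cD_{F'}$ pointwise, so the restriction of $\alpha_F$ to $S_{F'}$ is zero. This is a contradiction.
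\end{proof}

\subsection{Holomorphic seven-forms}

We use the following case of Ma's vanishing theorem \cite[Theorem~1.2]{Ma2022}. Let $\cD$ be the domain of a lattice of signature $(2,n)$ with $n\ge5$, and let $\mathcal L$ be its Hodge line bundle. Suppose $0<p<n$ and $p-w<n/2$. Then $\Omega^p_{\cD}\otimes\mathcal L^{-w}$ has no nonzero holomorphic section invariant under a finite-index subgroup of the orthogonal group of the lattice. In Ma's notation, such a section is a modular form of weight $((1^p),p-w)$.

\begin{lemma}
\label{lem:seven-forms}
The space $\bigl(H^6(\cX)\otimes\sW_7H^7(\cN)\bigr)^G$ is zero.
\end{lemma}

\begin{proof}
This space is a Hodge substructure of $\sW_7\sH^{6,7}$. If it is nonzero, it has a nonzero part of type $(7,0)$, by Proposition~\ref{prop:multiplicities}. The $(7,0)$-part of $\sW_7H^7(\cN)$ is represented by holomorphic forms on a smooth compactification of a finite cover of $\Theta\backslash\cD_N$. It therefore embeds $G$-equivariantly in the space of $\Theta$-invariant holomorphic seven-forms on $\cD_N$. So there is an irreducible $G$-module $\mathcal R$ of such forms whose dual embeds in $H^6(\cX;\C)$. Fix $0\ne\omega\in\mathcal R$.

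We claim that $\omega$ pulls back nontrivially to $\cD_F$ for some $3$-frame $F$. By induction, suppose that $\omega_F:=\omega|_{\cD_F}$ is nonzero for a $k$-frame $F$ with $k\le2$. Suppose also that its pullback to each mirror in $\cD_F$ is zero. The reflection in such a mirror lies in $\Theta$. In local coordinates in which it is $z\mapsto-z$, write $\omega_F=\alpha+dz\wedge\beta$, where $\alpha$ and $\beta$ do not involve $dz$. Then $\alpha$ vanishes at $z=0$ by assumption, and $\beta$ does so because it is odd in $z$. Hence $\omega_F/\Phi_F$ is a holomorphic section of $\Omega^7\otimes\mathcal L^{-4-k}$, invariant under a subgroup of finite index. As $3-k<(10-k)/2$, Ma's theorem shows that it is zero. This contradiction proves the claim.

For a $3$-frame $F$, the domain $\cD_F$ has dimension seven and $\Phi_F$ has weight seven. Thus $\Phi_F$ defines a holomorphic top form $\varphi_F$ on $\cD_F$. A top form invariant under a reflection vanishes along its mirror. So the restriction to $\cD_F$ of any element of $\mathcal R$ is $\varphi_F$ times a holomorphic modular function, which is constant. The same argument shows that the reflection in a vector $b\in F^\perp$ of square $-2$ sends $\varphi_F$ to $\pm\varphi_F$. The sign is $-1$, because $\varphi_F$ does not vanish along the mirror of $b$.

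For $F$ as in the claim, restriction to $\cD_F$ is therefore a nonzero linear form on $\mathcal R$. By Lemma~\ref{lem:frames}, it transforms under $G_F$ by $\sgn$. This contradicts Lemma~\ref{lem:cycles}(3).
\end{proof}

\section{The first nonzero class and proof of the main theorem}
\label{sec:proof}

\subsection{A class of degree fourteen}

\begin{proposition}
\label{prop:fourteen}
For $m\in\{2,4\}$, a generator $\xi_m$ of $\sH^{m,m+1}$ lies in $H^m(\cX)\otimes H^{m+1}(\cN)$ and satisfies $c^*\xi_m=-\xi_m$. The product $\xi_2\xi_4$ is nonzero.
\end{proposition}

\begin{proof}
Let $F$ be an $(m+1)$-frame. The reflections in the vectors of square $-2$ in $F^\perp$ fix the homology class of $\TT_F$. So the value of $\xi_m$ on $\TT_F$ is a $G_F$-invariant vector of $C^m$, by Lemma~\ref{lem:frames}. Lemma~\ref{lem:cycles}(2) gives
$$\langle\xi_m,\TT_F\rangle=\gamma_F\kappa_F,\qquad\gamma_F\in\Q.$$
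The line $\sH^{m,m+1}$ is pure of weight $2m+2$. By Lemma~\ref{lem:tori}, some $\gamma_F$ is nonzero, and then all are nonzero by transitivity on frames.

Each $\kappa_F$ lies in $H^m(\cX)$. The image of $\xi_m$ in $(C^m/H^m(\cX))\otimes H^{m+1}(\cN)$ thus vanishes on all linking tori, and so it has weight less than $2m+2$. By strictness of morphisms of mixed Hodge structures, this image is zero. Next, $c$ preserves the line $\sH^{m,m+1}$, and Lemma~\ref{lem:tori} shows that it acts there by $(-1)^{m+1}=-1$.

To evaluate the product, take an orthogonal basis of $I$ whose negative vectors are $f_1,\dots,f_{10}$. Put
$$F':=(f_1,f_2,f_3),\qquad F'':=(f_4,\dots,f_8),\qquad F:=(F',F''),$$
and let $\sigma\in V$ be the class of $f_1+f_2+f_3+f_9$. This class is nonzero and singular. For a subframe $F_1\subset F$, we have $\sigma\perp V_{F_1}$ exactly when $F_1$ is contained in $F'$ or in $F''$.

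The coordinate subtori of $\TT_F$ are the linking tori of the subframes. Let $\eta_{F_1}\in H^*(\TT_F)$ be the dual basis. The restriction of $\xi_m$ to $T_\sigma\times\TT_F$ is
$$\sum_{F_1\subset F,\ |F_1|=m+1}\gamma_{F_1}\,\kappa_{F_1}|_{T_\sigma}\otimes\eta_{F_1}.$$
For $m=4$, only $F_1=F''$ contributes, by Lemma~\ref{lem:cycles}(1). Hence the restriction of $\xi_2\xi_4$ is
$$\pm\gamma_{F'}\gamma_{F''}\,(\kappa_{F'}\wedge\kappa_{F''})|_{T_\sigma}\otimes\eta_F.$$
The exterior product here is a nonzero multiple of the product of six roots of $\sE_\sigma$. Modulo two, their Gram matrix is that of $A_2\oplus A_4$, which is nondegenerate. The six roots are therefore independent, and $\xi_2\xi_4\ne0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The space $\cM$ is connected by Section~\ref{subsec:periods}, and it is simply connected by \cite[Theorem~1]{Wei2026}. It has finite homotopy type by Proposition~\ref{prop:model}.

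Let $1\le n\le13$. By Proposition~\ref{prop:multiplicities} and Lemma~\ref{lem:top}, the only nonzero summands on the right of \eqref{eq:injection} are $\sH^{2,3}$, $\sH^{4,5}$ and $\sH^{6,7}$. So it suffices to consider a class
$$\xi\in\bigl(H^m(\cX)\otimes H^{m+1}(\cN)\bigr)^{G\times\langle c\rangle},\qquad m\in\{2,4,6\}.$$
Since $m+1$ is odd and $\xi$ is $c$-invariant, Lemma~\ref{lem:tori} shows that $\xi$ vanishes on all linking tori and lies in $\sW_{2m+1}\sH^{m,m+1}$. For $m=2$ and $m=4$, this space is zero. For $m=6$, it equals $\sW_7\sH^{6,7}$, and then $\xi=0$ by Lemma~\ref{lem:seven-forms}. Hence $H^n(\cM)=0$.

By Proposition~\ref{prop:fourteen}, the product $\xi_2\xi_4$ is a nonzero element of $H^6(\cX)\otimes H^8(\cN)$ that is invariant under $G$ and $c$. Proposition~\ref{prop:model} gives $H^{14}(\cM)\ne0$.

Finally, the homotopy groups of a simply connected finite complex are finitely generated. The rational Hurewicz theorem shows that $\pi_n(\cM)$ is finite for $2\le n\le13$, and that $\pi_{14}(\cM)\otimes\Q\cong H_{14}(\cM;\Q)\ne0$.
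\end{proof}

\end{document}
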